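\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gauss}{\mathcal{N}}

\title{Universality of Approximate Message Passing with\\
Semi-Random Matrices via the Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Message Passing (AMP) algorithms are non-linear matrix iterations
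whose high-dimensional behavior is described by a Gaussian recursion, the state
evolution. Dudeja, Lu and Sen proved that for memory-free AMP this description
remains valid on semi-random matrices, which are deterministic apart from a
conjugation by random signs. Their proof is a long combinatorial computation of
moments. We give a short analytic proof. We regard the iterates as functions of
a Gaussian vector and use the Poincar\'e inequality to show that a typical
coordinate has a small Hessian, and is therefore nearly Gaussian. The argument
involves no graphs, no polynomial approximation and no comparison with a
rotationally invariant ensemble. It also needs weaker hypotheses: the entrywise
bounds $N^{-1/2+\epsilon}$ in the original theorem can be replaced by $o(1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Approximate Message Passing (AMP) algorithms alternate between multiplying a
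vector by a matrix $M\in\R^{N\times N}$ and applying a non-linearity to its
entries. They arose in the study of spin glasses \cite{bolthausen} and of
compressed sensing \cite{dmm}. Their usefulness rests on \emph{state evolution}:
as $N\to\infty$, the empirical distribution of the iterates becomes Gaussian,
with a covariance given by an explicit recursion. The classical proofs condition
on the past of the iteration, and require $M$ to be Gaussian or rotationally
invariant \cite{bolthausen,bm,rsf,fan}.

Much less randomness suffices. Consider the memory-free iteration
\begin{equation}\label{eq:amp}
z^{(t)}=M\left(f_t(z^{(t-1)})-
\frac{\langle f_t(z^{(t-1)}),z^{(t-1)}\rangle}{\|z^{(t-1)}\|^2}\,z^{(t-1)}\right),
\end{equation}
in which $f_t:\R\to\R$ acts entrywise and $0/0$ is read as $0$. Iterations of
this kind go back to \cite{co,maping,rsf}. Dudeja, Lu and Sen \cite{dls} proved
state evolution for \eqref{eq:amp} when $M=S\Psi S$, where $S$ is a diagonal
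matrix of random signs and $\Psi$ is a deterministic matrix with small entries
and nearly orthogonal rows. Such a matrix contains only $N$ random bits, and
conditioning is of no help. The proof in \cite{dls} instead expands the iterates
over decorated forests and estimates the resulting sums by a delicate case
analysis.

This paper gives a different proof, by a single induction on time. Apart from
textbook probability, its only input is the Gaussian covariance identity and its
corollary, the Poincar\'e inequality (Fact~\ref{fact:gauss}).

\subsection{Notation}

\emph{Constants:} $[N]=\{1,\dots,N\}$. The letter $C$ denotes finite constants
that may change from line to line and never depend on $N$ or on a coordinate
$i\in[N]$. We suppress the dependence of vectors and matrices on $N$.

\emph{Asymptotics:} $o_P(1)$ is a term that tends to $0$ in probability. For
deterministic or random scalars $a_1,\dots,a_N$ we write
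\[
a_i\approx 0\quad\text{if}\quad \frac1N\sum_{i=1}^N\E a_i^2\to0 .
\]

\emph{Linear Algebra:} $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_\op$ and
$\|\cdot\|_\Fr$ are the operator and Frobenius norms, and $\|\cdot\|_\infty$ is
the largest absolute entry of a vector or matrix. The $i$th row of $A$ is
$A_{i\cdot}$. For random vectors, $\Cov(X,X')$ is the matrix with entries
$\Cov(X_i,X'_j)$.

\emph{Calculus:} $\nabla$ denotes the gradient or the Jacobian and $\nabla^2$
the Hessian. $C_c^\infty$ is the space of smooth, compactly supported functions.

\subsection{Main Result}

\begin{definition}[Flat Matrix]\label{def:flat}
A deterministic or random $N\times N$ matrix $A$ is \emph{flat} if
$\|A\|_\op\le C$ for a deterministic constant $C$, and
$\|A_{i\cdot}\|_\infty\approx0$.
\end{definition}

\begin{definition}[Weakly Semi-random Matrix]\label{def:semi}
A matrix $M=S\Psi S$ is \emph{weakly semi-random} with constant
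$\sigma_\psi^2\in(0,\infty)$ if:
\begin{enumerate}
\item $S$ is diagonal, with i.i.d.\ entries uniform on $\{\pm1\}$;
\item $\Psi$ is deterministic, and both $\Psi$ and
$\Psi\Psi^\top-\sigma_\psi^2I_N$ are flat.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
The semi-random matrices of \cite[Definition 1]{dls} are those $S\Psi S$ for
which $\|\Psi\|_\op\le C$,
$\max_i|(\Psi\Psi^\top)_{ii}-\sigma_\psi^2|\to0$, and the entries of $\Psi$ and
the off-diagonal entries of $\Psi\Psi^\top$ are uniformly $O(N^{-1/2+\epsilon})$
for every $\epsilon>0$. These conditions give $\|\Psi\|_\infty\to0$ and
$\|\Psi\Psi^\top-\sigma_\psi^2I_N\|_\infty\to0$. Hence every semi-random matrix
is weakly semi-random. Neither definition asks $\Psi$ to be symmetric.
\end{remark}

\begin{assumption}[Gaussian Initialization]\label{as:init}
The vector $z^{(0)}\sim\gauss(0,\sigma_0^2I_N)$ is independent of $S$, and
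$\sigma_0>0$ is fixed.
\end{assumption}

\paragraph{State Evolution Recursion.}
Define a centered Gaussian sequence $Z_0,Z_1,\dots$, with variances
$\sigma_t^2$, as follows. Let $Z_0\sim\gauss(0,\sigma_0^2)$, and for
$1\le r\le t$ set
\begin{equation}\label{eq:se}
\begin{gathered}
\check f_t(x)=f_t(x)-\frac{\E[Z_{t-1}f_t(Z_{t-1})]}{\sigma_{t-1}^2}\,x,\\
\E[Z_0Z_t]=0,\qquad
\E[Z_rZ_t]=\sigma_\psi^2\,\E[\check f_r(Z_{r-1})\check f_t(Z_{t-1})].
\end{gathered}
\end{equation}
As in \cite{dls}, we assume throughout that no $f_t$ has the form
$x\mapsto\alpha x$. For continuous $f_t$ this makes every $\sigma_t$ positive.

\begin{definition}[Convergence of Empirical Distributions]\label{def:pw}
We write
$(z^{(0)},\dots,z^{(T)})\xrightarrow{\mathrm{PW}_2}(Z_0,\dots,Z_T)$ if
\[
\frac1N\sum_{i=1}^N h(z_i^{(0)},\dots,z_i^{(T)})\to\E h(Z_0,\dots,Z_T)
\quad\text{in probability}
\]
whenever $|h(x)-h(x')|\le L\|x-x'\|(1+\|x\|+\|x'\|)$ for some $L$ and all $x,x'$.
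\end{definition}

By Remark~\ref{rem:compare}, the next two results contain Theorems 1 and 2 of
\cite{dls}.

\begin{theorem}\label{thm:main}
Fix $T\ge0$ and Lipschitz functions $f_1,\dots,f_T$. If $M$ is weakly
semi-random and Assumption~\ref{as:init} holds, then the iterates \eqref{eq:amp}
satisfy $(z^{(0)},\dots,z^{(T)})\xrightarrow{\mathrm{PW}_2}(Z_0,\dots,Z_T)$.
\end{theorem}

The correction term in \eqref{eq:amp} can be dropped under the following
condition.

\begin{assumption}[Divergence-Free Non-Linearities]\label{as:div}
$\E[Z_{t-1}f_t(Z_{t-1})]=0$ for all $t\in[T]$.
\end{assumption}

\begin{theorem}\label{thm:div}
Under the hypotheses of Theorem~\ref{thm:main} and Assumption~\ref{as:div}, the
same conclusion holds for the iteration $z^{(t)}=Mf_t(z^{(t-1)})$.
\end{theorem}

\begin{remark}
If $\Psi$ is random, independent of $(S,z^{(0)})$, and satisfies item 2 of
Definition~\ref{def:semi} with probability one, both theorems still hold:
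condition on $\Psi$ and use dominated convergence.
\end{remark}

\subsection{Examples of Weakly Semi-random Matrices}

\paragraph{Example 1.}
One may take for $\Psi$ any orthogonal matrix with $\|\Psi\|_\infty\to0$, with
$\sigma_\psi=1$. The discrete sine transform gives the signed sine model of
\cite{dls}.

\paragraph{Example 2.}
Let $\Psi$ be a direct sum of discrete sine transform matrices with sizes of
order $\log N$. This is an instance of Example 1. Its largest entries have order
$(\log N)^{-1/2}$, so it is not covered by \cite{dls}.

\section{Related Work}

\paragraph{Moment methods.}
The closest work is \cite{dls}. There the non-linearities are approximated by
polynomials, and Hermite moments of the iterates are written as sums over
partitioned forests. Each sum is estimated by M\"obius inversion, an
edge-removal algorithm and a classification of vertices. A separate
Efron--Stein argument gives concentration, and the limit is identified through
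Fan's theorem for rotationally invariant matrices \cite{fan}. Dudeja, Sen and Lu
\cite{dsl} extend this approach to more general algorithms. Wang, Zhong and Fan
\cite{wzf} give a simplified moment method based on tensor networks, for
generalized Wigner matrices and for matrices invariant under signed
permutations. Gorini, Jones, Kunisky and Pesenti \cite{gjkp} use traffic
distributions to treat polynomial iterations, including some on deterministic
symmetric matrices. These three papers cover algorithms that we do not consider.
To our knowledge, all earlier proofs of Theorem~\ref{thm:main} or of its
variants rest on such combinatorial expansions.

Two devices in Section~\ref{sec:final} are taken from \cite{dls}. One is the
change of variables $z\mapsto Sz$. The other is to approximate the
non-linearities in Gaussian $L^2$ while keeping their variance and the
divergence-free property.

\paragraph{Analytic methods for AMP.}
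For matrices with independent entries, the moment method of \cite{blm} has
analytic alternatives: interpolation \cite{chenlam} and, in the Gaussian case,
leave-one-out arguments \cite{bhx}. A Lindeberg argument for independent columns
appears in \cite{nls}. All of these exploit independence within the matrix.
Here $\Psi$ stays fixed, and we differentiate only in the initialization and in
Gaussian variables that encode the signs.

\paragraph{Second order Poincar\'e inequalities.}
The principle that a function of a Gaussian vector with small Hessian is nearly
Gaussian is due to Chatterjee \cite{chatterjee}. Nourdin, Peccati and Reinert
\cite{npr} developed it further, including in the multivariate case, and it is
applied in \cite{bff} to neural networks with Gaussian weights.
Proposition~\ref{prop:stein} is a version of this principle and is not new. We
include its short proof.

\paragraph{Results from free probability.}
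Proposition~\ref{prop:product} concerns alternating products with centered
diagonal factors. In this it resembles the asymptotic freeness results of
\cite{tcsv,af}. Our diagonal factors may be strongly dependent, and a Lipschitz
bound takes the place of independence or permutation invariance.

\section{Proof Outline}

The proof has three parts.
\begin{itemize}
\item[(i)] We write the signs as an \emph{even} function of a Gaussian vector
$w$ and pass to the variables $Sz^{(t)}$. After smoothing, this gives an
iteration driven by $\Psi$ alone, whose non-linearities have mean zero and mean
gradient zero.
\item[(ii)] For this iteration, we show that typical coordinates have small
Hessians and are thus nearly Gaussian.
\item[(iii)] We compute their covariances, which yields the state evolution.
\end{itemize}
Parts (ii) and (iii) are carried out together and give the following theorem.
Let $w\sim\gauss(0,I_N)$ and $y^{(0)}\sim\gauss(0,\sigma_0^2I_N)$ be
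independent. Given $g_1,\dots,g_T:\R^2\to\R$, acting entrywise, define
\begin{equation}\label{eq:smooth}
u^{(t)}=g_t(y^{(t-1)},w),\qquad y^{(t)}=\Psi u^{(t)}.
\end{equation}
Let $W\sim\gauss(0,1)$, $Y_0\sim\gauss(0,\sigma_0^2)$ and the centered Gaussian
vector $(Y_1,\dots,Y_T)$ be independent, where recursively
\begin{equation}\label{eq:smooth-se}
U_t=g_t(Y_{t-1},W),\qquad
\E[Y_rY_t]=\sigma_\psi^2\,\E[U_rU_t]\quad(1\le r\le t).
\end{equation}

\begin{theorem}\label{thm:smooth}
Let $\Psi$ satisfy item 2 of Definition~\ref{def:semi}, and let
$g_1,\dots,g_T\in C_c^\infty(\R^2)$ satisfy
\begin{equation}\label{eq:rank}
\E\,g_t(Y_{t-1},W)=0,\qquad \E\,\nabla g_t(Y_{t-1},W)=0 .
\end{equation}
If $\phi$ is a Borel function with $|\phi(x)|\le C(1+\|x\|^2)$ that is almost
surely continuous at $(W,Y_0,\dots,Y_T)$, then
\[
\frac1N\sum_{i=1}^N\phi(w_i,y_i^{(0)},\dots,y_i^{(T)})
\to\E\phi(W,Y_0,\dots,Y_T)\quad\text{in probability}.
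\]
\end{theorem}

\subsection{Proof ideas for Theorem~\ref{thm:smooth}}

As an illustration, ignore $w$ and differentiate with respect to $y^{(0)}$. The
Hessian of $y_i^{(1)}$ is diagonal with entries $\Psi_{ij}g_1''(y_j^{(0)})$, so
it is small for typical $i$. At the next step, with $D=\diag(g_2'(y^{(1)}))$,
\[
\nabla^2y_i^{(2)}=
(\nabla y^{(1)})^\top\diag_j\big(\Psi_{ij}g_2''(y_j^{(1)})\big)\nabla y^{(1)}
+\diag_j\big((\Psi D\Psi)_{ij}\,g_1''(y_j^{(0)})\big).
\]
The first term is again small, and the second is small if $\Psi D\Psi$ is flat.
Here \eqref{eq:rank} is needed: if $\Psi^2=I_N$ and $\E D=bI_N$, then
$\Psi D\Psi$ has mean $bI_N$, which is flat only when $b=0$.

\paragraph{Idea 1: Products stay flat.}
Later iterates involve longer products $\Psi D\Psi D'\Psi\cdots$. The derivative
of a row of such a product is bounded by the largest entries in the same row of
shorter products. The Poincar\'e inequality therefore carries flatness from one
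length to the next.

\paragraph{Idea 2: Testing the covariance against itself.}
We need the error $V=\Cov(u^{(r)},u^{(t)})-\E[U_rU_t]I_N$ to satisfy
$\|V\|_\Fr^2=o(N)$. Gaussian approximation of pairs of coordinates gives only
that $V$ is flat. But then $(Vu^{(t)})_i$ has a small Hessian, by Idea 1. By
\eqref{eq:rank}, $u_i^{(r)}$ is nearly uncorrelated with every such variable,
while its covariance with this one is essentially $\|V_{i\cdot}\|^2$.

\subsection{Outline for the remaining paper}

Section~\ref{sec:smooth} states three propositions and derives
Theorem~\ref{thm:smooth} from them. They are proved in
Sections~\ref{sec:stein} and~\ref{sec:product}. Section~\ref{sec:final} deduces
Theorems~\ref{thm:main} and~\ref{thm:div}.

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

\subsection{Key Results}

\subsubsection{Gaussian Approximation}

Let $\xi$ be a standard Gaussian vector of any dimension, let $\xi'$ be an
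independent copy, and put $\xi_\theta=\theta\xi+\sqrt{1-\theta^2}\,\xi'$. We
identify a function $F$ with the random variable $F(\xi)$.

\begin{fact}[See, e.g., \cite{hps}]\label{fact:gauss}
If $F$ and $H$ are real $C^1$ functions with bounded gradients, then
\[
\Cov(F,H)=\int_0^1\E\langle\nabla F(\xi_\theta),\nabla H(\xi)\rangle\,d\theta .
\]
In particular, the Poincar\'e inequality $\Var F\le\E\|\nabla F\|^2$ holds.
\end{fact}

If $X$ is vector-valued, the Cauchy--Schwarz and Poincar\'e inequalities, applied
to $\langle v,X\rangle$ for deterministic unit vectors $v$, give
\begin{equation}\label{eq:cov}
\|\Cov(H,X)\|^2\le\Var(H)\,\E\|\nabla X\|_\op^2 .
\end{equation}
Consequently, if $\|\nabla X\|_\op,\|\nabla X'\|_\op\le C$, then
$\|\Cov(X',X)\|_\op\le C^2$. We measure how far a real function $F$ is from
being affine by
\[
\kappa(F)=\big(\E\|\nabla^2F\|_\op^2\big)^{1/2}.
\]

\begin{proposition}\label{prop:stein}
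Let $F,X_1,\dots,X_k$ be real $C^2$ functions with bounded Hessians and
gradients of norm at most $L$. Put $X=(X_1,\dots,X_k)$ and
$\kappa(X)=\sum_a\kappa(X_a)$.
\begin{itemize}
\item[(a)] If $\phi\in C^1(\R^k)$ and $\|\nabla\phi\|\le L$, then
\[
\Big|\Cov(F,\phi(X))-\sum_{a=1}^k\Cov(F,X_a)\,\E\partial_a\phi(X)\Big|
\le C\big(\kappa(F)+\kappa(X)\big).
\]
\item[(b)] If $\phi\in C^2(\R^k)$, $\|\nabla\phi\|\le L$,
$\|\nabla^2\phi\|_\op\le L$, and $G\sim\gauss(0,\Gamma)$, then
\[
|\E\phi(X)-\E\phi(G)|\le
C\big(\kappa(X)+\|\E X\|_\infty+\|\Cov(X,X)-\Gamma\|_\infty\big).
\]
\end{itemize}
Here $C$ depends only on $k$ and $L$, and $\Gamma$ may be singular.
\end{proposition}

\subsubsection{Products of Flat Matrices}

\begin{lemma}\label{lem:flat}
If $\|A\|_\op\le C$, then $A$ is flat if and only if
$\sum_{i,j}\E A_{ij}^4=o(N)$. In particular, sums and transposes of flat
matrices are flat, and so is a deterministic $A$ with $\|A\|_\op\le C$ and
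$\|A\|_\Fr^2=o(N)$.
\end{lemma}

\begin{proof}
Use $\|A_{i\cdot}\|_\infty^4\le\sum_jA_{ij}^4\le C^2\|A_{i\cdot}\|_\infty^2$ and
the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:product}
Fix $m\ge0$ and deterministic flat matrices $V_0,\dots,V_m$. For $k\in[m]$, let
$D_k=\diag(d^{(k)})$, where $d^{(k)}$ is an $\R^N$-valued $C^1$ function of
$\xi$ with
\[
\|d^{(k)}\|_\infty\le C,\qquad\|\nabla d^{(k)}\|_\op\le C,\qquad
\E d_i^{(k)}\approx0 .
\]
Then $V_0D_1V_1\cdots D_mV_m$ is flat.
\end{proposition}

\subsubsection{Hessians of the Iterates}

For the iteration \eqref{eq:smooth} we take
$\xi=(w,y^{(0)}/\sigma_0)\in\R^{2N}$, and we set
\[
d^{(t)}=\partial_1g_t(y^{(t-1)},w),\qquad D_t=\diag(d^{(t)}).
\]
All of these vectors are smooth functions of $\xi$ with bounded derivatives.
Since $\|\Psi\|_\op\le C$ and $g_t\in C_c^\infty$, the chain rule and induction
on $t$ give, at every $\xi$,
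\begin{equation}\label{eq:lip}
\|\nabla y^{(t)}\|_\op,\ \|\nabla u^{(t)}\|_\op,\ \|\nabla d^{(t)}\|_\op,\
\|u^{(t)}\|_\infty,\ \|d^{(t)}\|_\infty\le C .
\end{equation}

\begin{proposition}\label{prop:hess}
Let $t\in[T]$, and suppose that $\E d_i^{(r)}\approx0$ for all $r\in[t]$. Then
$\kappa\big((Vu^{(t)})_i\big)\approx0$ for every deterministic flat matrix $V$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Write $y^{(-1)}=w$, $Y_{-1}=W$ and $\Gamma_{ab}=\E[Y_aY_b]$. We prove by
induction on $t\le T$ that
\begin{equation}\label{eq:claim}
\delta_i^{(t)}:=\sum_{a=-1}^t\Big(\kappa(y_i^{(a)})+|\E y_i^{(a)}|\Big)
+\sum_{a,b=-1}^t
\big\|\big(\Cov(y^{(a)},y^{(b)})-\Gamma_{ab}I_N\big)_{i\cdot}\big\|_\infty
\approx0 .
\end{equation}
These numbers control the laws of single coordinates and of pairs. Indeed, let
$x_i=(y_i^{(-1)},\dots,y_i^{(t)})$ and $Y=(Y_{-1},\dots,Y_t)$, and let $Y'$ be
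an independent copy of $Y$. For each fixed $\phi$ with bounded continuous first
and second derivatives, Proposition~\ref{prop:stein}(b) and \eqref{eq:lip} give
\begin{align}
|\E\phi(x_i)-\E\phi(Y)|&\le C\delta_i^{(t)},\label{eq:one}\\
|\E\phi(x_i,x_j)-\E\phi(Y,Y')|&\le C(\delta_i^{(t)}+\delta_j^{(t)})
\qquad(i\ne j).\label{eq:two}
\end{align}

We have $\delta_i^{(0)}=0$. Now let $t\ge1$, abbreviate
$\delta_i=\delta_i^{(t-1)}$, and assume $\delta_i\approx0$. In Steps 1--3 we use
\eqref{eq:one} and \eqref{eq:two} at time $t-1$.

\paragraph{Step 1: Means and Hessians.}
Apply \eqref{eq:one} to $g_r$ and to its first partial derivatives. By
\eqref{eq:rank},
\begin{equation}\label{eq:centered}
|\E u_i^{(r)}|+\big\|\E\nabla g_r(y_i^{(r-1)},w_i)\big\|\le C\delta_i
\qquad(r\in[t]).
\end{equation}
Hence $\|\E y^{(t)}\|^2\le C\|\E u^{(t)}\|^2=o(N)$, that is,
$\E y_i^{(t)}\approx0$. Also, \eqref{eq:centered} verifies the hypothesis of
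Proposition~\ref{prop:hess}. Taking $V=\Psi$ there gives
$\kappa(y_i^{(t)})\approx0$.

\paragraph{Step 2: Orthogonality.}
Let $F_1,\dots,F_N$ be smooth functions of $\xi$ with bounded Hessians,
$\|\nabla F_i\|\le C$ and $\kappa(F_i)\approx0$. Apply
Proposition~\ref{prop:stein}(a) with $F=F_i$, $X=(y_i^{(r-1)},w_i)$ and
$\phi=g_r$. The covariances $\Cov(F_i,X_a)$ are bounded, by the Poincar\'e
inequality. So \eqref{eq:centered} yields
\begin{equation}\label{eq:orth}
|\Cov(u_i^{(r)},F_i)|\le C\big(\kappa(F_i)+\delta_i\big)\approx0
\qquad(r\in[t]).
\end{equation}

\paragraph{Step 3: Covariances.}
Fix $r\in[t]$, and put $c=\E[U_rU_t]$ and $V=\Cov(u^{(r)},u^{(t)})-cI_N$. By
\eqref{eq:cov} and \eqref{eq:lip}, $\|V\|_\op\le C$. We estimate
$\E[u_i^{(r)}u_j^{(t)}]$ by \eqref{eq:one} if $i=j$, and by \eqref{eq:two} and
$\E U_r=0$ if $i\ne j$. Together with \eqref{eq:centered}, this gives
$|V_{ij}|\le C(\delta_i+\delta_j)$ for all $i,j$. The rows and columns of $V$
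have bounded Euclidean norm, so
\[
\sum_{i,j}V_{ij}^4\le C\sum_{i,j}V_{ij}^2(\delta_i^2+\delta_j^2)
\le C\sum_i\delta_i^2=o(N).
\]
Thus $V$ is flat, by Lemma~\ref{lem:flat}. By Proposition~\ref{prop:hess} and
\eqref{eq:lip}, we may take $F_i=(Vu^{(t)})_i$ in \eqref{eq:orth}. This gives
\[
\|V_{i\cdot}\|^2+cV_{ii}=\sum_jV_{ij}\Cov(u_i^{(r)},u_j^{(t)})
=\Cov(u_i^{(r)},F_i)\approx0 .
\]
Since $V_{ii}\approx0$, it follows that $\|V\|_\Fr^2=o(N)$. As
$\Gamma_{rt}=c\sigma_\psi^2$, Lemma~\ref{lem:flat} now shows that
\[
\Cov(y^{(r)},y^{(t)})-\Gamma_{rt}I_N
=c\,(\Psi\Psi^\top-\sigma_\psi^2I_N)+\Psi V\Psi^\top
\]
is flat, and so is its transpose.

Next let $a\in\{-1,0\}$, so that $\Gamma_{ta}=0$. The matrix
$K=\Cov(u^{(t)},y^{(a)})$ has bounded operator norm, and $F_i=(Ky^{(a)})_i$ is
linear in $\xi$. So \eqref{eq:orth} gives
$\|K_{i\cdot}\|^2=\Cov(u_i^{(t)},F_i)\approx0$. Hence
$\Cov(y^{(t)},y^{(a)})=\Psi K$ has squared Frobenius norm $o(N)$, and it and its
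transpose are flat. With Step 1, this proves \eqref{eq:claim} at time $t$ and
completes the induction.

\paragraph{Step 4: Empirical Averages.}
Take $t=T$, and let $\iota,\iota'$ be independent uniform elements of $[N]$,
independent of $\xi$. By \eqref{eq:claim} and \eqref{eq:two},
$(x_\iota,x_{\iota'})$ converges in distribution to $(Y,Y')$. Let $\phi$ be
bounded and almost surely continuous at $Y$. The first two moments of
$\frac1N\sum_i\phi(x_i)$ are $\E\phi(x_\iota)$ and
$\E[\phi(x_\iota)\phi(x_{\iota'})]$, which converge to $\E\phi(Y)$ and
$(\E\phi(Y))^2$. This proves the theorem for bounded $\phi$.

Finally, \eqref{eq:claim} gives $\E\|x_\iota\|^2\to\E\|Y\|^2$, so
$\|x_\iota\|^2$ is uniformly integrable. If $\phi$ has quadratic growth,
truncating its values to $[-R,R]$ therefore changes $\frac1N\sum_i\phi(x_i)$ by
an amount that tends to $0$ in $L^1$ as $R\to\infty$, uniformly in $N$. The
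general case follows. \qed

\section{Proof of Proposition~\ref{prop:stein}}\label{sec:stein}

\begin{proof}[Proof of (a)]
Let $\tau_a(\theta)=\langle\nabla F(\xi_\theta),\nabla X_a(\xi)\rangle$. Apply
Fact~\ref{fact:gauss} with $H=\phi(X)$ and with $H=X_a$. The difference to be
estimated then equals
\[
\sum_a\int_0^1\Cov\big(\tau_a(\theta),\partial_a\phi(X)\big)\,d\theta .
\]
The gradient of $\tau_a(\theta)$ with respect to $(\xi,\xi')$ has norm at most
$L\|\nabla^2F(\xi_\theta)\|_\op+L\|\nabla^2X_a(\xi)\|_\op$. By the Poincar\'e
inequality, the standard deviation of $\tau_a(\theta)$ is at most
$L(\kappa(F)+\kappa(X_a))$. Since $|\partial_a\phi|\le L$, the Cauchy--Schwarz
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
We use the standard Gaussian interpolation. Take $G$ independent of $\xi$, and
put $X^\theta=\sqrt\theta\,X+\sqrt{1-\theta}\,G$. Gaussian integration by parts
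in $G$ gives, for $0<\theta<1$,
\[
\frac{d}{d\theta}\E\phi(X^\theta)=\frac12\sum_a\Big(
\theta^{-1/2}\,\E[X_a\partial_a\phi(X^\theta)]
-\sum_b\Gamma_{ab}\,\E\partial_a\partial_b\phi(X^\theta)\Big).
\]
Conditionally on $G$, apply part (a) to $F=X_a$ and the function
$x\mapsto\partial_a\phi(\sqrt\theta\,x+\sqrt{1-\theta}\,G)$. Averaging over $G$,
\[
\Big|\E[X_a\partial_a\phi(X^\theta)]
-\sqrt\theta\sum_b\Cov(X_a,X_b)\,\E\partial_a\partial_b\phi(X^\theta)\Big|
\le C\big(|\E X_a|+\kappa(X)\big).
\]
Substitute this into the derivative and integrate over $\theta\in(0,1)$.
\end{proof}

\section{Proof of Propositions~\ref{prop:product} and~\ref{prop:hess}}
\label{sec:product}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
We use induction on $m$, the case $m=0$ being the hypothesis. Let $m\ge1$, and
write $A=V_0D_1B$ for the product, where $B=V_1D_2V_2\cdots D_mV_m$. Every
product of consecutive factors has bounded operator norm.

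\emph{Derivatives of the rows.}
For $k\in[m]$, write $A=P_kD_kQ_k$ with $P_k=V_0D_1\cdots V_{k-1}$. The
derivative of the row $A_{i\cdot}$ in a unit direction $\omega$ is
\[
\sum_{k=1}^m(P_k)_{i\cdot}\,\diag\big(\nabla d^{(k)}\omega\big)\,Q_k ,
\]
and its $k$th term has norm at most
$\|(P_k)_{i\cdot}\|_\infty\|\nabla d^{(k)}\omega\|\,\|Q_k\|_\op$. Each $P_k$ is
flat by the induction hypothesis, so
\begin{equation}\label{eq:rows}
\|\nabla A_{i\cdot}\|_\op\le C\sum_{k=1}^m\|(P_k)_{i\cdot}\|_\infty\approx0 .
\end{equation}
The same argument gives $\|\nabla B_{i\cdot}\|_\op\approx0$. (If $m=1$, then $B$
is deterministic.)

\emph{The mean.}
Row $i$ of $\E[D_1B]$ equals
$\E d_i^{(1)}\,\E B_{i\cdot}+\Cov(d_i^{(1)},B_{i\cdot})$. By \eqref{eq:cov}, its
norm is at most
\[
C|\E d_i^{(1)}|+C\big(\E\|\nabla B_{i\cdot}\|_\op^2\big)^{1/2}\approx0 .
\]
Therefore
\begin{equation}\label{eq:mean}
\|\E A\|_\Fr^2\le\|V_0\|_\op^2\,\|\E[D_1B]\|_\Fr^2=o(N).
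\end{equation}

\emph{Fourth moments.}
Put $J_i=\|\nabla A_{i\cdot}\|_\op$, so that $\|\nabla A_{ij}\|\le J_i$. The
Poincar\'e inequality, applied to $A_{ij}^2$ and to $A_{ij}$, gives
\[
\E A_{ij}^4=\Var(A_{ij}^2)+(\E A_{ij}^2)^2
\le4\,\E[A_{ij}^2J_i^2]+\E[A_{ij}^2]\big(\E J_i^2+\|\E A_{i\cdot}\|^2\big).
\]
Sum over $j$ using $\sum_jA_{ij}^2\le C$, and then over $i$. By \eqref{eq:rows}
and \eqref{eq:mean},
\[
\sum_{i,j}\E A_{ij}^4\le C\sum_i\E J_i^2+C\|\E A\|_\Fr^2=o(N).
\]
Hence $A$ is flat, by Lemma~\ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hess}]
Fix the point $\xi$. For a row vector $v\in\R^N$, put
$H_r(v)=\sum_jv_j\nabla^2u_j^{(r)}$ for $r\ge1$, and $H_0(v)=0$. Given a unit
vector $\omega$, let $p_j\in\R^2$ be the derivative of $(y_j^{(r-1)},w_j)$ in
the direction $\omega$. Recall that $w$ and $y^{(0)}$ are linear in $\xi$, and
that $y^{(r-1)}=\Psi u^{(r-1)}$ for $r\ge2$. The chain rule gives
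\[
\omega^\top H_r(v)\,\omega
=\sum_jv_j\,p_j^\top\nabla^2g_r(y_j^{(r-1)},w_j)\,p_j
+\omega^\top H_{r-1}(vD_r\Psi)\,\omega .
\]
By \eqref{eq:lip}, $\sum_j\|p_j\|^2\le C$. Hence
$\|H_r(v)\|_\op\le C\|v\|_\infty+\|H_{r-1}(vD_r\Psi)\|_\op$. Iterating this
bound from $r=t$ and $v=V_{i\cdot}$, we obtain
\[
\|\nabla^2(Vu^{(t)})_i\|_\op\le C\|V_{i\cdot}\|_\infty
+C\sum_{r=2}^t\big\|(VD_t\Psi D_{t-1}\Psi\cdots D_r\Psi)_{i\cdot}\big\|_\infty .
\]
Every matrix on the right is flat, by \eqref{eq:lip} and
Proposition~\ref{prop:product}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:div}}\label{sec:final}

Adding a multiple of $x$ to $f_t$ does not change \eqref{eq:amp}, and
$\check f_t=f_t$ under Assumption~\ref{as:div}. Both iterations can therefore be
written as
\begin{equation}\label{eq:both}
z^{(t)}=M\big(\check f_t(z^{(t-1)})-\beta_tz^{(t-1)}\big),
\end{equation}
with $\beta_t=\langle\check f_t(z^{(t-1)}),z^{(t-1)}\rangle/\|z^{(t-1)}\|^2$ in
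Theorem~\ref{thm:main} and $\beta_t=0$ in Theorem~\ref{thm:div}.

We argue by induction on $T$. The case $T=0$ is the law of large numbers. Assume
the result for $T-1$. Apply it to the test functions $x^2$ and
$x\check f_t(x)$, and recall that $\E[Z_{t-1}\check f_t(Z_{t-1})]=0$ and
$\sigma_{t-1}>0$. This gives
\begin{equation}\label{eq:beta}
|\beta_t|\,\|z^{(t-1)}\|/\sqrt N=o_P(1)\qquad(t\in[T]).
\end{equation}

\paragraph{Step 1: Encoding the signs.}
Let $\mu$ be the median of $|W|$, and set $\chi(x)=1$ for $|x|\le\mu$ and
$\chi(x)=-1$ otherwise. With $w$ and $y^{(0)}$ as in \eqref{eq:smooth}, we may
take $S=\diag(\chi(w))$ and $z^{(0)}=Sy^{(0)}$, because this pair has the joint
law prescribed in Assumption~\ref{as:init}. Define
\[
g_t^\star(y,x)=\chi(x)\,\check f_t(\chi(x)y),\qquad
\mathcal H_t=L^2\big(\gauss(0,\sigma_{t-1}^2)\otimes\gauss(0,1)\big).
\]
If $(Y,W)$ has this product law, then $Z=\chi(W)Y$ is distributed as $Z_{t-1}$
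and is independent of $W$. Since $\chi$ is even and has mean zero, the three
inner products
\begin{gather*}
\E[g_t^\star(Y,W)]=\E[\chi(W)]\,\E\check f_t(Z),\qquad
\E[Wg_t^\star(Y,W)]=\E[W\chi(W)]\,\E\check f_t(Z),\\
\E[Yg_t^\star(Y,W)]=\E[Z\check f_t(Z)]
\end{gather*}
all vanish. So $g_t^\star$ is orthogonal in $\mathcal H_t$ to the affine
functions. Its squared norm is $\E\check f_t(Z)^2=\sigma_t^2/\sigma_\psi^2>0$.

\paragraph{Step 2: Smoothing.}
Fix $\eta\in(0,1)$. In the rest of the proof, $C$ does not depend on $\eta$.
There is a function $g_t\in C_c^\infty(\R^2)$, orthogonal to the affine
functions, with
\begin{equation}\label{eq:approx}
\|g_t\|_{\mathcal H_t}=\|g_t^\star\|_{\mathcal H_t},\qquad
\|g_t-g_t^\star\|_{\mathcal H_t}\le\eta .
\end{equation}
Indeed, $C_c^\infty$ is dense in $\mathcal H_t$, so the three inner products
above map it onto $\R^3$. Fix preimages of the standard basis vectors. Subtract
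combinations of them from a sequence in $C_c^\infty$ converging to $g_t^\star$,
so that the three inner products vanish. The coefficients tend to zero, and
rescaling a late term of the corrected sequence gives $g_t$.

Run \eqref{eq:smooth} and \eqref{eq:smooth-se} with these $g_t$. By
\eqref{eq:approx} and induction, $\Var Y_t=\sigma_t^2$ for all $t$. Thus
$(Y_{t-1},W)$ has the law that defines $\mathcal H_t$. Orthogonality to the
affine functions and Gaussian integration by parts give \eqref{eq:rank}, so
Theorem~\ref{thm:smooth} applies. It allows test functions that jump at
$|W|=\mu$, an event of probability zero.

Put $\hat z^{(t)}=Sy^{(t)}$. The vector $\chi(W)(Y_0,\dots,Y_T)$ has the same
law as $(Y_0,\dots,Y_T)$, so Theorem~\ref{thm:smooth} gives
\begin{equation}\label{eq:hat}
(\hat z^{(0)},\dots,\hat z^{(T)})\xrightarrow{\mathrm{PW}_2}(Y_0,\dots,Y_T).
\end{equation}
Moreover,
$\hat z^{(t)}-M\check f_t(\hat z^{(t-1)})=S\Psi\,(g_t-g_t^\star)(y^{(t-1)},w)$.
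Theorem~\ref{thm:smooth}, applied to $(g_t-g_t^\star)^2$, shows that
\begin{equation}\label{eq:residual}
\|\hat z^{(t)}-M\check f_t(\hat z^{(t-1)})\|/\sqrt N\le C\eta+o_P(1).
\end{equation}

\paragraph{Step 3: Comparing the iterations.}
Let $\Delta_t=\|z^{(t)}-\hat z^{(t)}\|/\sqrt N$, so that $\Delta_0=0$. Since
$\check f_t$ is Lipschitz, \eqref{eq:both}, \eqref{eq:beta} and
\eqref{eq:residual} give $\Delta_t\le C\Delta_{t-1}+C\eta+o_P(1)$. Hence
$\Delta:=\sum_{t\le T}\Delta_t\le C\eta+o_P(1)$. Let $h$ be as in
Definition~\ref{def:pw}. By the Cauchy--Schwarz inequality, the empirical
averages of $h$ along $z$ and along $\hat z$ differ by at most
$C\Delta\big(1+\Delta+\sum_{t\le T}\|\hat z^{(t)}\|/\sqrt N\big)$. By
\eqref{eq:hat}, $\|\hat z^{(t)}\|/\sqrt N=\sigma_t+o_P(1)$, and we conclude that
\begin{equation}\label{eq:almost}
\Big|\frac1N\sum_{i=1}^Nh(z_i^{(0)},\dots,z_i^{(T)})-\E h(Y_0,\dots,Y_T)\Big|
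\le C\eta+o_P(1).
\end{equation}

\paragraph{Step 4: Removing the smoothing.}
By \eqref{eq:approx}, replacing $g_r,g_t$ with $g_r^\star,g_t^\star$ in
\eqref{eq:smooth-se} changes the right side by at most $C\eta$. Using
$\chi^2=1$ and the symmetry of the Gaussian law, we get
\[
\E[Y_rY_t]=\sigma_\psi^2\,\E[\check f_r(Y_{r-1})\check f_t(Y_{t-1})]+O(\eta),
\qquad \E[Y_0Y_t]=0\qquad(1\le r\le t).
\]
This is \eqref{eq:se} up to $O(\eta)$. The expectation of a continuous function
of quadratic growth under $\gauss(0,\Gamma)$ is continuous in $\Gamma$, as one
sees by writing the vector as $\Gamma^{1/2}$ times a standard Gaussian. By
induction on $t$, the covariance of $(Y_0,\dots,Y_t)$ therefore converges to
that of $(Z_0,\dots,Z_t)$ as $\eta\to0$. For the same reason,
$\E h(Y_0,\dots,Y_T)\to\E h(Z_0,\dots,Z_T)$. Letting $N\to\infty$ and then
$\eta\to0$ in \eqref{eq:almost} proves both theorems. \qed

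\end{document}
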